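# Politeness and Stable Infiniteness: Padding Is Enough

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheng et al. showed that if the other theory in a polite combination is stably infinite on a shared sort, then only the shared variables of that sort have to be arranged. Their theorem has three alternative hypotheses, and for each one the proof resizes a model in three stages, in a different order. We give one short proof for all three. It pads the arrangement with fresh variables, so that a finite witness has the desired size from the start. Smoothness is not needed, and the only results cited in the proof are compactness and the Löwenheim–Skolem theorem. We also make explicit an assumption on witnesses that the original proof uses tacitly. The theorem is false without it, and adding it excludes no theory.

## 1 Introduction

Theory combination lets a solver for satisfiability modulo theories decide a mixed formula by consulting one solver per theory. In the Nelson–Oppen method [3], the solvers agree on an arrangement of their shared variables, and both theories must be stably infinite. Polite combination [6, 2] allows one theory to be arbitrary. The other must be strongly polite, and the arrangement must cover all of its variables of the shared sorts.

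The main result of Sheng et al. [7, Theorem 4] blends the two methods. On the shared sorts where the first theory is stably infinite, only shared variables are arranged, and the remaining sorts are treated politely. The task in the proof is to find models of the two theories whose shared domains have equal cardinalities. In [7], a model of the second theory is shrunk by a witness, enlarged by smoothness, and made infinite on some sorts by stable infiniteness. No stage may undo an earlier one. This leads to three sets of hypotheses, each with its own order of stages and its own argument.

We give a simpler proof, in which the desired cardinalities are written into the arrangement *before* the witness is used. There is then nothing to enlarge afterwards. Both variants of smoothness and the strong variant of stable infiniteness drop out, and the three hypotheses differ only in a lemma with a proof of a few lines. The complete argument, including the gluing of the two models that [7] imports from [2], is in Section 4.2.

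One point in the statement needs correcting. The proof in [7] applies a strong witness to an arrangement that its definition does not cover. We show that the literal statement is false, and we adopt a definition that permits this step. The corrected definition applies to exactly the same theories. The corollary of [7] on which its case study relies is true as printed.

**Related Work:** The closest earlier work is that of Toledo, Zohar and Barrett [11], who showed that stable infiniteness can replace smoothness in ordinary polite combination. The idea of adding fresh variables to an arrangement and then using compactness comes from them (see Lemma 73 in the arXiv version). Our contribution is to apply it to the blended theorem, where it removes the need for three arguments. Przybocki et al. [5] later used Ramsey's theorem to prove that stably infinite, strongly finitely witnessable theories are in fact smooth. We do not use that result. Gluing models along bijections is classical [9, 10, 2]. The recent characterizations in [4] concern one-sorted theories, where the blend does not arise. A journal version of [7] appeared as [8]. Our comparisons and our correction refer to the arXiv text of [7], and we have not checked them against the full text of [8].

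Section 2 fixes terminology, and Section 3 corrects the definition of a witness. Section 4 states and proves the combination theorem. The appendix verifies the claims of Section 3, on which the main proof does not depend.

## 2 Preliminaries

### 2.1 Signatures and Structures

We work in many-sorted first-order logic with equality. Signatures are countable, domains are nonempty, and an interpretation gives values to all variables. We write $\sigma^{\mathcal A}$ for the domain of the sort $\sigma$ in $\mathcal A$, and call $\mathcal A$ *countable* if each domain is finite or countably infinite. The free variables of $\phi$ of sort $\sigma$ form the set $\mathit{vars}_\sigma(\phi)$, and similarly for a set of sorts. The sentence $\mathit{card}^{\sigma}_{\ge m}$ says that $\sigma$ has at least $m$ elements.

A *theory* $\mathcal T$ is the class of all structures satisfying some set of sentences. A *$\mathcal T$-model* of a formula, or of a set of formulas, is a satisfying interpretation whose structure is in $\mathcal T$. Signatures are *disjoint* if they share only sorts and equality symbols. The *combination* $\mathcal T_1\oplus\mathcal T_2$ is axiomatized by the axioms of both theories.

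An *arrangement* of a finite set $U$ of variables is given by a partition of $U$ into *classes*, each within one sort. It is the conjunction of $x=y$ for all $x,y$ in the same class, and of $x\ne y$ for all $x,y$ of the same sort in different classes.

We use one textbook fact. It is the compactness theorem together with the Löwenheim–Skolem theorem, with free variables read as constants.

**Theorem 1** ([1, Section 4.3]). *If every finite subset of a set $\Delta$ of formulas has a $\mathcal T$-model, then $\Delta$ has a countable $\mathcal T$-model.*

### 2.2 Polite Theories

The following notions are those of [7]. Here $X$ and $Y$ are disjoint sets of sorts, and $\phi$ ranges over quantifier-free formulas.

**Definition 1 (Stably Infinite).** $\mathcal T$ is *stably infinite w.r.t. $X$* if every $\mathcal T$-satisfiable $\phi$ has a $\mathcal T$-model in which all sorts of $X$ are infinite. It is *stably infinite w.r.t. $(X,Y)$* if, for each $\mathcal T$-model $\mathcal A$ of $\phi$, there is such a model $\mathcal B$ with $|\sigma^{\mathcal B}|\le|\sigma^{\mathcal A}|$ for all $\sigma\in Y$. It is *strongly* so if these inequalities can be made equalities.

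**Definition 2 (Smooth).** $\mathcal T$ is *smooth w.r.t. $X$* if, for each $\mathcal T$-model $\mathcal A$ of $\phi$ and any cardinals $\kappa_\sigma\ge|\sigma^{\mathcal A}|$ $(\sigma\in X)$, some $\mathcal T$-model $\mathcal B$ of $\phi$ has $|\sigma^{\mathcal B}|=\kappa_\sigma$ for all $\sigma\in X$. It is *smooth w.r.t. $(X,Y)$* if $\mathcal B$ can be chosen so that the sorts of $Y$ that are infinite in $\mathcal A$ remain infinite.

**Definition 3 (Strong Witness).** A *finite witness* of $\phi$ w.r.t. $X$ is a $\mathcal T$-model of $\phi$ in which every element of each sort in $X$ is the value of a variable of $\phi$. A computable map $\mathit{wit}$ on quantifier-free formulas is a *strong witness for $\mathcal T$ w.r.t. $X$* if the following hold for every $\phi$.

- **(W1)** $\phi$ is $\mathcal T$-equivalent to $\exists\vec w.\,\mathit{wit}(\phi)$, where $\vec w$ lists the *auxiliary* variables, those of $\mathit{wit}(\phi)$ that are not in $\phi$.
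- **(W2)** For every arrangement $\varepsilon$ of variables with sorts in $X$, if $\mathit{wit}(\phi)\wedge\varepsilon$ has a $\mathcal T$-model $\mathcal A$, then it has a finite witness $\mathcal B$ w.r.t. $X$.

It is a *strong witness w.r.t. $(X,Y)$* if $\mathcal B$ can be chosen so that the sorts of $Y$ that are infinite in $\mathcal A$ remain infinite.

A theory that is smooth and has a strong witness, both w.r.t. $X$, is *strongly polite* w.r.t. $X$.

## 3 Strong Witnesses and Shared Variables

From now on, $\mathcal T_1$ and $\mathcal T_2$ are theories over disjoint signatures $\Sigma_1$ and $\Sigma_2$. Their set $S$ of shared sorts is partitioned into $I$ and $N$, which are called $S^{si}$ and $S^{nsi}$ in [7]. Each $\Gamma_i$ is a set of $\Sigma_i$-literals, and $\Gamma_2$ is finite and identified with its conjunction. Given a witness $\mathit{wit}$ for $\mathcal T_2$, put

$$\psi=\mathit{wit}(\Gamma_2),\qquad V=\mathit{vars}_N(\psi)\;\cup\;\bigl(\mathit{vars}_I(\Gamma_1)\cap\mathit{vars}_I(\psi)\bigr).$$

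As usual, the auxiliary variables of $\psi$ do not occur in $\Gamma_1$. The blended method rests on the following equivalence.

> $(\ast)$ $\;\Gamma_1\cup\Gamma_2$ is $(\mathcal T_1\oplus\mathcal T_2)$-satisfiable if and only if there is an arrangement $\delta$ of $V$ such that $\Gamma_1\cup\{\delta\}$ is $\mathcal T_1$-satisfiable and $\psi\wedge\delta$ is $\mathcal T_2$-satisfiable.

The Main Lemma of [7] applies (W2) w.r.t. $N$ to $\delta$. However, $\delta$ also arranges variables with sorts in $I$, and (W2) does not cover these. The difference matters.

**Example 1.** Let $N=\{\sigma\}$ and $I=\{\tau\}$. The theory $\mathcal T_1$ says that $\sigma$ has one element. The theory $\mathcal T_2$ has a predicate $P$ on $\tau$, and says that if $P$ holds of two distinct elements, then $\sigma$ has at least two elements. Take $\Gamma_1=\{x\ne y\}$ and $\Gamma_2=\{P(x),P(y)\}$. Their union is unsatisfiable in $\mathcal T_1\oplus\mathcal T_2$.

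Definition 3 allows $\psi=\Gamma_2\wedge u=u$ with $u$ of sort $\sigma$, because a finite witness is free to identify $x$ and $y$. With this choice, all hypotheses of Theorem 2 below hold in their literal sense (Appendix A.1). Yet the arrangement of $V=\{u,x,y\}$ with $x\neq y$ is satisfiable on both sides, so $(\ast)$ fails. ∎

Call an arrangement *admissible for $\phi$* if each of its variables either has a sort in $N$, or has a sort in $I$ and occurs in $\phi$.

**Convention.** *In Section 4, for a strong witness w.r.t. $N$ or $(N,I)$, clause (W2) ranges over all arrangements admissible for $\phi$.*

This adds the variables that the proof in [7] needs. It asks no more than the definitions in [11, 5], which state no restriction on the arranged variables. It also rules out only badly chosen witnesses, and no theories, as we prove in Appendix A.2.

**Proposition 1.** *If $\mathcal T_2$ has a strong witness w.r.t. $N$, or w.r.t. $(N,I)$, in the literal sense of Definition 3, then it has one in the sense of the Convention.*

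## 4 A Blend Without Smoothness

### 4.1 The Combination Theorem

Our goal is the following theorem.

**Theorem 2** (Sheng et al. [7, Theorem 4]). *Let $\mathcal T_1$ be stably infinite w.r.t. $I$. Then $(\ast)$ holds under each of the following conditions.*

1. *$\mathcal T_2$ is strongly stably infinite w.r.t. $(I,N)$ and smooth w.r.t. $N$, and $\mathit{wit}$ is a strong witness w.r.t. $N$.*
2. *$\mathcal T_2$ is stably infinite w.r.t. $(I,N)$ and smooth w.r.t. $(N,I)$, and $\mathit{wit}$ is a strong witness w.r.t. $N$.*
3. *$\mathcal T_2$ is stably infinite w.r.t. $I$ and smooth w.r.t. $(N,I)$, and $\mathit{wit}$ is a strong witness w.r.t. $(N,I)$.*

We prove it with plain stable infiniteness in place of smoothness.

**Theorem 3.** *Let $\mathcal T_1$ be stably infinite w.r.t. $I$, and let $\mathcal T_2$ be stably infinite w.r.t. $N$. Then $(\ast)$ holds under each of the following conditions.*

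- *(a) $\mathcal T_2$ is stably infinite w.r.t. $(I,N)$, and $\mathit{wit}$ is a strong witness w.r.t. $N$.*
- *(b) $\mathcal T_2$ is stably infinite w.r.t. $I$, and $\mathit{wit}$ is a strong witness w.r.t. $(N,I)$.*

Theorem 2 is a special case. Either form of smoothness gives stable infiniteness w.r.t. $N$, by choosing every $\kappa_\sigma$ infinite. Conditions 1 and 2 contain (a), and condition 3 contains (b).

Smoothness w.r.t. $S$ gives stable infiniteness w.r.t. both $N$ and $(I,N)$, so we also recover the two corollaries of [7].

**Corollary 1.** *If $\mathcal T_1$ is stably infinite w.r.t. $I$, $\mathcal T_2$ is smooth w.r.t. $S$, and $\mathit{wit}$ is a strong witness w.r.t. $N$, then $(\ast)$ holds. In particular, this applies when $\mathcal T_2$ is strongly polite w.r.t. $S$ with witness $\mathit{wit}$.*

The last assertion needs no correction, since a literal strong witness w.r.t. $S$ already handles every admissible arrangement.

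### 4.2 Proof of Theorem 3

For the left-to-right direction, take a model of $\Gamma_1\cup\Gamma_2$. By (W1), we can change the values of the auxiliary variables so that it satisfies $\psi$ as well. Let $\delta$ be the arrangement of $V$ that it then satisfies.

For the converse, fix $\delta$ as in $(\ast)$. Conditions (a) and (b) are used only in the following lemma.

**Lemma 1 (Main Lemma).** *Let $\varepsilon$ be an arrangement of $V$ together with finitely many further variables whose sorts are in $N$. If $\psi\wedge\varepsilon$ is $\mathcal T_2$-satisfiable, then it has a $\mathcal T_2$-model in which every sort of $I$ is infinite, and every $\sigma\in N$ has exactly as many elements as $\varepsilon$ has classes of sort $\sigma$.*

*Proof.* The arrangement $\varepsilon$ is admissible for $\Gamma_2$ and covers $\mathit{vars}_N(\psi)$. So a finite witness of $\psi\wedge\varepsilon$ has the required number of elements in each $\sigma\in N$, and no model of $\varepsilon$ has fewer. Under (a), take a finite witness and apply stable infiniteness w.r.t. $(I,N)$. Under (b), make the sorts of $I$ infinite and take a finite witness that keeps them so. ∎

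Taking $\varepsilon=\delta$ shows that $V$ contains a variable of each sort in $N$, so $N$ is finite.

**The target.** By stable infiniteness of $\mathcal T_1$, Theorem 1 applies to $\Gamma_1\cup\{\delta\}\cup\{\mathit{card}^\sigma_{\ge m}\mid\sigma\in I,\ m\ge1\}$. It gives a countable $\mathcal T_1$-model $\mathcal A$ of $\Gamma_1\cup\{\delta\}$ in which every sort of $I$ is infinite. Let $\Theta$ consist of those sentences $\mathit{card}^\sigma_{\ge m}$ and $\neg\mathit{card}^\sigma_{\ge m}$, for $\sigma\in S$ and $m\ge1$, that are true in $\mathcal A$.

**Padding.** Let $n>|V|$. Since $\mathcal A$ satisfies $\delta$, there are at most $\min(|\sigma^{\mathcal A}|,n)$ classes of sort $\sigma$ in $\delta$. Add variables not occurring in $\psi$, each in a class of its own, until there are exactly that many for each $\sigma\in N$. Call the resulting arrangement $\delta_n$.

The formula $\psi\wedge\delta_n$ is $\mathcal T_2$-satisfiable: take a $\mathcal T_2$-model of $\psi\wedge\delta$ in which the sorts of $N$ are infinite, and give the new variables distinct unused values. Lemma 1 now yields a $\mathcal T_2$-model of $\psi\wedge\delta$ in which the sorts of $I$ are infinite and each $\sigma\in N$ has exactly $\min(|\sigma^{\mathcal A}|,n)$ elements.

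This model satisfies all members of $\Theta$ with $m\le n$. As $n$ can be arbitrarily large, Theorem 1 gives a countable $\mathcal T_2$-model $\mathcal B$ of $\{\psi,\delta\}\cup\Theta$.

**Gluing.** Both $\mathcal A$ and $\mathcal B$ are countable and satisfy $\Theta$, so $|\sigma^{\mathcal A}|=|\sigma^{\mathcal B}|$ for all $\sigma\in S$. Both satisfy $\delta$, so $x^{\mathcal B}\mapsto x^{\mathcal A}$, for $x\in V$ of sort $\sigma$, is a bijection between finite subsets of $\sigma^{\mathcal B}$ and $\sigma^{\mathcal A}$. Extend it to the whole domains and rename the elements of $\mathcal B$ accordingly. Now $\mathcal A$ and $\mathcal B$ have the same shared domains and agree on $V$.

The signatures are disjoint, and $V$ contains every variable common to $\Gamma_1$ and $\psi$. Hence a single interpretation agrees with $\mathcal A$ on $\Sigma_1$ and the variables of $\Gamma_1$, and with $\mathcal B$ on $\Sigma_2$ and the variables of $\psi$. It is a $(\mathcal T_1\oplus\mathcal T_2)$-model of $\Gamma_1\cup\{\psi\}$, and by (W1) it satisfies $\Gamma_2$. ∎

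**Remark 1.** Suppose that (W2) w.r.t. $N$ holds for *all* arrangements over the shared sorts, as it does under the wording of [11, 5]. Then even Lemma 1 can be skipped, and it suffices that $\mathcal T_1$ be stably infinite w.r.t. $I$ and $\mathcal T_2$ w.r.t. $S$. Given a finite subset of $\Theta$, also pad each sort of $I$ that it mentions to $n$ classes. For large $n$, any finite witness of $\psi\wedge\delta_n$ satisfies that subset, and the rest of the proof is unchanged.

## 5 Conclusion

We proved the blended combination theorem by a single argument: pad the arrangement, take a witness, apply compactness, and glue. It replaces the three resizing arguments of [7], and needs neither a separate Löwenheim–Skolem lemma for finite sorts nor an imported combination theorem. The one added tool is compactness. Padding occurs only in the proof, so a solver still arranges just the variables of $V$.

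We also saw that a witness must respect the arrangement of the shared variables with sorts in $I$. Proposition 1 achieves this with a disjunction that can be exponentially large. It would be useful to know when a smaller witness exists.

## A Appendix

### A.1 Details of Example 1

There are no function symbols. Adding elements to $\sigma$, or adding elements outside $P$ to $\tau$, preserves the axiom of $\mathcal T_2$ and all quantifier-free formulas. So $\mathcal T_2$ has every variant of smoothness and stable infiniteness in Theorem 2. Likewise, $\mathcal T_1$ is stably infinite w.r.t. $\tau$.

Set $\mathit{wit}(\Gamma_2)=\Gamma_2\wedge u=u$. For every other $\phi$, take fresh $u,v$ of sort $\sigma$ and set

$$\mathit{wit}(\phi)=\phi\wedge u=u\wedge v=v\wedge\bigwedge_{z,z'\in\mathit{vars}_\tau(\phi)}\bigl(P(z)\wedge P(z')\wedge z\ne z'\rightarrow u\ne v\bigr).$$

Clause (W1) follows from the axiom of $\mathcal T_2$. For the literal (W2), take a $\mathcal T_2$-model of $\mathit{wit}(\phi)\wedge\varepsilon$, where $\varepsilon$ arranges variables of sort $\sigma$. Cut $\sigma$ down to the values of the variables of this formula.

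- If $\phi=\Gamma_2$, give $y$ the value of $x$, and let $P$ hold of that element only.
- Otherwise, remove from $P$ all elements that are not values of variables of $\phi$. If two elements remain in $P$, then $u\ne v$ holds.

In both cases the axiom holds and we have a finite witness. The domain of $\tau$ is unchanged, so $\mathit{wit}$ is a literal strong witness w.r.t. both $N$ and $(N,I)$. ∎

### A.2 Proof of Proposition 1

Given a literal strong witness $\mathit{wit}$, define

$$\mathit{wit}'(\phi)=\bigvee_\alpha\mathit{wit}(\phi\wedge\alpha),$$

where $\alpha$ ranges over the arrangements of $\mathit{vars}_I(\phi)$. This map is computable. It satisfies (W1), because $\phi$ is equivalent to $\bigvee_\alpha(\phi\wedge\alpha)$ and existential quantifiers distribute over disjunction.

For (W2), let $\varepsilon$ be admissible for $\phi$, and let $\mathcal A$ be a $\mathcal T_2$-model of $\mathit{wit}'(\phi)\wedge\varepsilon$. Choose $\alpha$ with $\mathcal A\models\mathit{wit}(\phi\wedge\alpha)$. By (W1), every $\mathcal T_2$-model of this disjunct satisfies $\alpha$. Let $\beta$ be the arrangement of $\mathit{vars}_N(\mathit{wit}'(\phi)\wedge\varepsilon)$ that holds in $\mathcal A$. The arrangement $\alpha\wedge\beta$ covers the variables of $\varepsilon$, and both hold in $\mathcal A$, so $\alpha\wedge\beta$ entails $\varepsilon$.

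The literal (W2) gives a finite witness $\mathcal B$ of $\mathit{wit}(\phi\wedge\alpha)\wedge\beta$. Then $\mathcal B$ satisfies $\mathit{wit}'(\phi)\wedge\varepsilon$. It is a finite witness of this formula too, since the two formulas have the same variables with sorts in $N$. If $\mathit{wit}$ is a strong witness w.r.t. $(N,I)$, then $\mathcal B$ can be chosen so that the sorts of $I$ that are infinite in $\mathcal A$ remain infinite. ∎
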